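\documentclass[10pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}{Assumption}[section]
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\osc}{\operatorname{osc}}

\title{Bias of Particle Approximations to Optimal Filter Derivative\\ without Strong Mixing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Online maximum likelihood estimation in a state-space model requires the derivative of the optimal filter, which is usually approximated with $N$ particles. Tadi\'c and Doucet showed that the bias of the standard approximation is $O(1/N)$ uniformly in time. They assume strong mixing, which excludes most models used in practice. We obtain the same rate, together with an $O(1/\sqrt N)$ root mean square error, for non-compact state spaces, unbounded scores, unbounded test functions and unbounded observations. The signal has to satisfy a drift condition and Gaussian-type density bounds. In addition, either the data must have light tails or the log-likelihood must satisfy a drift condition. The results cover stable linear Gaussian models of any dimension with bounded data, and the scalar linear Gaussian and stochastic volatility models with their own data. The additional requirement cannot be dropped: we construct a well-specified model with a Gaussian autoregressive signal in which neither the bias of the particle filter nor that of its derivative tends to zero uniformly in time.
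\end{abstract}

\section{Introduction}

A state-space model describes a Markov signal that is seen only through noisy measurements. The conditional law of the current state given the measurements is called the optimal filter. It can rarely be computed exactly, and particle methods are the usual way to approximate it --- see \cite{DM}.

When the model has an unknown parameter, recursive maximum likelihood estimation also needs the derivative of the filter in that parameter. A particle approximation to this derivative was introduced in \cite{PDS}, and a cheaper randomized version in \cite{OW}. Time-uniform $L_p$ bounds for the former were proved in \cite{DDS}. Tadi\'c and Doucet \cite{TD} proved that its bias is $O(1/N)$ uniformly in time, where $N$ is the number of particles. These bounds require the transition and observation densities to be bounded away from zero and infinity, and their gradients to be bounded. Even a Gaussian autoregression observed in Gaussian noise violates these conditions.

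In this paper, we prove the $O(1/N)$ bound without strong mixing. It holds for all $N\ge2$, and its constant depends on the data only through a maximal average of past observations. For stationary data, this average is tight in time. We also show that stability of the signal does not suffice when the data are unbounded: rare observations can lead the particles into a distant region where they then spend almost all of the time. This gives a negative answer to the tightness problem posed by van Handel \cite[Section 4]{vH}. To our knowledge, the results are the first time-uniform bounds with finitely many particles for the filter derivative in such non-compact models.

The paper is organized as follows. Section \ref{s2} contains the definitions, the main results and examples. Auxiliary results are established in Sections \ref{s3} -- \ref{s5}, and the main results are proved in Section \ref{s6}.

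\section{Main Results}\label{s2}

\subsection{State-Space Models, Optimal Filter and Optimal Filter Derivative}

The state space $\mathcal X$ and the observation space $\mathcal Y$ are Borel subsets of Euclidean spaces. The signal has initial law $\xi_\theta$ and transition kernel $\Pi_\theta(x,dx')=p_\theta(x'|x)\mu(dx')$, where $\mu$ is $\sigma$-finite. The observation density is $q_\theta(y|x)$. Both densities are positive and differentiable in $\theta\in\Theta\subseteq\mathbb R^d$. The function $w_\theta:\mathcal X\to\mathbb R^d$ is the initial score. We fix $\theta$ and omit it from the notation.

Let $\boldsymbol y=\{y_k\}_{k\ge0}$ be any sequence in $\mathcal Y$. It need not come from the model. For a path $x_{0:n}$, put
\[
t_0=w(x_0),\qquad t_k=\nabla_\theta\log\big(p(x_k|x_{k-1})q(y_{k-1}|x_{k-1})\big).
\]
Let $\PP$ be the probability measure proportional to $\xi(dx_0)\prod_{k=1}^n q(y_{k-1}|x_{k-1})\Pi(x_{k-1},dx_k)$. As in \cite{TD}, the optimal filter (the one-step predictor) and its derivative are
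\[
P_n(\varphi)=\PP(\varphi(x_n)),\qquad Q_n(\varphi)=\sum_{k=0}^n\Cov_{\PP}(t_k,\varphi(x_n)).
\]
If $w$ is the gradient of the initial log-density and one may differentiate under the integral, then $Q_n(\varphi)=\nabla_\theta P_n(\varphi)$.

\subsection{Particle Approximation to Optimal Filter Derivative}

The particles $X_{0,1},\dots,X_{0,N}$ are drawn independently from $\xi$. Given the past, $X_{k,1},\dots,X_{k,N}$ are drawn independently from the law proportional to $\sum_j q(y_{k-1}|X_{k-1,j})\Pi(X_{k-1,j},\cdot)$. Let $B_k$ be the row-stochastic matrix with
\[
B_k(i,j)\propto q(y_{k-1}|X_{k-1,j})\,p(X_{k,i}|X_{k-1,j}).
\]
The method of \cite{PDS} sets $W_{0,i}=w(X_{0,i})$ and
\begin{equation}\label{W}
W_{k,i}=\sum_{j=1}^N B_k(i,j)\big(W_{k-1,j}+t_k(X_{k-1,j},X_{k,i})\big).
\end{equation}
It approximates $P_n$ and $Q_n$ by
\[
\hat\xi_n=\frac1N\sum_{i=1}^N\delta_{X_{n,i}},\qquad
\hat\zeta_n=\frac1N\sum_{i=1}^N\Big(W_{n,i}-\frac1N\sum_{j=1}^NW_{n,j}\Big)\delta_{X_{n,i}} .
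\]
Unless stated otherwise, $E$ and $P$ refer to the particles, with $\boldsymbol y$ fixed.

\subsection{Bias of Particle Approximation to Optimal Filter Derivative}

The assumptions involve numbers $\lambda\in(0,1)$, $K\ge1$ and measurable functions $V,\omega:\mathcal X\to[1,\infty)$, $U:\mathcal Y\to[1,\infty)$. We write $\cC=\{V\le3K\}$.

\begin{assumption}\label{a1}
$\xi(e^V)\le e^K$, and for all $x,x'\in\mathcal X$,
\[
(\Pi e^V)(x)\le e^{\lambda V(x)+K},\qquad e^{-K(V(x)+V(x'))}\le p(x'|x)\le e^K .
\]
\end{assumption}

\begin{assumption}\label{a2}
$q(y|x')\le e^{U(y)}q(y|x)$ for all $x\in\cC$, $x'\in\mathcal X$, $y\in\mathcal Y$.
\end{assumption}

\begin{assumption}\label{a3}
$\kappa(\delta):=\sup_x\omega(x)e^{-\delta V(x)}<\infty$ for each $\delta>0$, and for all $x,x',y$,
\[
\|w(x)\|\le\omega(x),\qquad\|\nabla_\theta\log p(x'|x)\|\le\omega(x)\omega(x'),\qquad\|\nabla_\theta\log q(y|x)\|\le U(y)^K\omega(x).
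\]
\end{assumption}

The next assumption is needed in only one of the two cases of the theorem. It is a drift condition for the non-negative function $D_y(x)=\log\big(\sup_{x'}q(y|x')/q(y|x)\big)$.

\begin{assumption}\label{a4}
For all $y,y'\in\mathcal Y$, we have $\xi(D_y)\le e^{KU(y)}$ and
\[
\Pi D_{y'}\le\lambda D_y+\tfrac14(1-\lambda)^2V+e^{K(U(y)+U(y'))}.
\]
\end{assumption}

A \emph{gauge} is a non-decreasing function $\psi$ on $[1,\infty)$ with $\psi(u)\ge u$ and $\psi(u)/u\to\infty$. The size of the data up to time $n$ is measured by
\[
M_n(\boldsymbol y)=\max_{1\le\ell\le n}\frac1\ell\sum_{j=n-\ell}^{n-1}\psi(U(y_j)).
\]

\begin{theorem}\label{t1}
Suppose that Assumptions \ref{a1} -- \ref{a3} hold. There exists $s\ge1$, depending only on $K,\lambda$, with the following property. Suppose that either

(a) $\psi(u)=e^{su}$, or

(b) Assumption \ref{a4} holds and $\psi$ is any gauge.

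\noindent Then, for each $M\ge1$, there exists $C_*<\infty$ (depending only on $K,\lambda,\kappa,\psi,M,d$) such that
\begin{align}
\big|E\hat\xi_n(\varphi)-P_n(\varphi)\big|+\big\|E\hat\zeta_n(\varphi)-Q_n(\varphi)\big\|&\le\frac{C_*}{N},\label{bias}\\
E\big|\hat\xi_n(\varphi)-P_n(\varphi)\big|^2+E\big\|\hat\zeta_n(\varphi)-Q_n(\varphi)\big\|^2&\le\frac{C_*}{N}\label{mse}
\end{align}
for all $N\ge2$, all $n\ge1$, all measurable $\varphi$ with $|\varphi|\le\omega$, and all $\boldsymbol y$ with $M_n(\boldsymbol y)\le M$.
\end{theorem}

If $\sup_jU(y_j)<\infty$, case (a) applies at all times with the same $M$. For random data, we have the following.

\begin{corollary}\label{c1}
Suppose that Assumptions \ref{a1} -- \ref{a3} hold and that $\boldsymbol Y=\{Y_k\}_{k\ge0}$ is stationary. Suppose also that either $Ee^{sU(Y_0)}<\infty$, or Assumption \ref{a4} holds and $EU(Y_0)<\infty$. Then, for each $\delta>0$, there exists $C_*<\infty$ with the following property. For every $n$, with probability at least $1-\delta$, the data $\boldsymbol y=\boldsymbol Y$ satisfy \eqref{bias} and \eqref{mse} simultaneously for all $N\ge2$ and $|\varphi|\le\omega$.
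\end{corollary}

Without Assumption \ref{a4}, an exponential moment of small order is not enough.

\begin{theorem}\label{t2}
There is a model with the following properties.

(i) The signal is a stationary Gaussian autoregression in $\mathbb R^2$, and $Y_n=h(X_n)+Z_n'$. Here $h$ is continuous and of linear growth, and the $Z_n'$ are independent standard Gaussian variables. Assumptions \ref{a1} -- \ref{a3} hold, and $Ee^{s'U(Y_0)}<\infty$ for some $s'>0$.

(ii) There exist $\varphi_1,\varphi_2$ with values in $[-1,1]$ and integers $N_j\to\infty$, $T_j$ such that, for $N=N_j$ and all $n>T_j$,
\[
E\big(P_n(\varphi_1)-\hat\xi_n(\varphi_1)\big)\ge\tfrac12,\qquad E\big(Q_n(\varphi_2)-\hat\zeta_n(\varphi_2)\big)\ge\tfrac12 .
\]
Here the data are generated by the model itself, and $E$ averages over the data and the particles. Moreover, the conditional biases given the data are bounded by one.
\end{theorem}

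The assumptions of \cite{TD} correspond to constant $V$, $U$ and $\omega$. Hence \eqref{bias} contains the main theorem of \cite{TD}, except that we do not track the geometric factor multiplying $\|w\|$ there. The order $1/N$ cannot be improved, since $E\hat\zeta_n(\varphi)=(1-1/N)Q_n(\varphi)$ when $p(x'|x)$ does not depend on $x$. The bound \eqref{bias} also holds for the estimator of \cite{OW}, whose conditional mean given the particles is $\hat\zeta_n$.

Several earlier results dispense with strong mixing.
\begin{itemize}
\item The asymptotic variance, as $N\to\infty$, is controlled in \cite{Wh} and \cite{DMO} for the filter, and in \cite{Ja} for backward smoothing. Corollary \ref{c1} is a finite-$N$ counterpart of the tightness result of \cite{DMO}.
\item Consistency in time average, without a rate, is proved in \cite{vH} provided the particle system is tight. Whether tightness follows from ergodicity and mild conditions on the observations is left open there. The model of Theorem \ref{t2} satisfies the non-degeneracy, ergodicity and continuity assumptions of \cite{vH}, and our proof shows that tightness fails for it.
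\item Time-uniform $L_p$ bounds for the filter are proved in \cite{CDM}, under a monotonicity relation between the likelihood and a Lyapunov function. It is also shown there that the particle filter can diverge when the signal is unstable. For absorbing wells centered at the origin, the authors conjecture that stability of the signal is necessary and sufficient. Example 1 below, with $\boldsymbol y=0$, gives sufficiency for non-degenerate linear Gaussian dynamics.
\item The recent paper \cite{DG} allows unstable signals, which we do not. It gives high-probability bounds for the filter over a horizon $T$, of order $\sqrt{\log T/N}$ up to a logarithmic factor. Its condition on the data holds only on finite horizons when the model generates them.
\end{itemize}

\subsection{Examples}

Let $X_{n+1}=f_\theta(X_n)+\Sigma_\theta^{1/2}Z_{n+1}$, with standard Gaussian noise, $\Sigma_\theta$ positive definite and $\xi$ Gaussian. Suppose that $\nabla_\theta f_\theta$ has polynomial growth and that $|f_\theta(x)|\le a|x|+c$, with $a<1$, in a norm given by an inner product. This includes $f_\theta(x)=\mathsf Ax$ whenever $\mathsf A$ has spectral radius less than one. Then Assumption \ref{a1} holds with $V=1+c'|x|^2$ and $c'$ small. We take $\omega=Ce^{C|x|}$. In what follows, $C$ is a large constant, and $\lambda$ is increased if necessary.

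\emph{Example 1 (additive noise).} Let $Y_n=h_\theta(X_n)+Z_n'$, where $h_\theta$ and $\nabla_\theta h_\theta$ have polynomial growth. For non-degenerate Gaussian noise, Assumptions \ref{a2} and \ref{a3} hold with $U=C(1+|y|^2)$. So the bounds are uniform in time for every bounded data sequence, in any dimension. If $h_\theta$ is bounded, Assumption \ref{a4} holds too. For Student noise, we take $U=C\log(e+|y|)$. Then $D_y(x)\le C(U(y)+|x|)$, so Assumption \ref{a4} holds for every such $h_\theta$.

\emph{Example 2 (linear Gaussian models).} Let $f_\theta(x)=\mathsf Ax$ and $h_\theta(x)=\mathsf Hx$, with Gaussian observation noise of covariance $\mathsf R$. Put $\mathsf S=\mathsf H^T\mathsf R^{-1}\mathsf H$, and suppose that $\mathsf A^T\mathsf S\mathsf A\le a^2\mathsf S$ for some $a<1$. Then, for each $\delta>0$,
\[
\Pi D_{y'}\le(1+\delta)a^2D_y+C_\delta(1+|y|^2+|y'|^2),
\]
and Assumption \ref{a4} holds. In particular, Corollary \ref{c1} covers every stable scalar model, with any stationary data of finite variance.

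\emph{Example 3 (stochastic volatility).} Let $X_{n+1}=aX_n+\sigma Z_{n+1}$ with $0\le a<1$, let $Y_n=\beta e^{X_n/2}Z'_n$, and let $\mathcal Y=\mathbb R\setminus\{0\}$. With $v=y^2e^{-x}/\beta^2$, we have $D_y(x)=(v-\log v-1)/2$. Assumptions \ref{a2} and \ref{a3} hold with $U=C(1+y^2+|\log|y||)$. Young's inequality gives
\[
\Pi D_{y'}(x)\le C\big(|x|+U(y')+y'^2|y|^{-2a}v^a\big)\le\tfrac\lambda2v+C\big(|x|+U(y')\big)+C\big(y'^2|y|^{-2a}\big)^{1/(1-a)}.
\]
Since $v/2\le D_y(x)+|x|+U(y)$, Assumption \ref{a4} holds after enlarging the constant in $U$. The data generated by the model satisfy $EU(Y_0)<\infty$.

One natural case remains open. We do not know whether Corollary \ref{c1} holds, with Gaussian data, for all stable multivariate linear Gaussian models that violate the condition of Example 2. By Theorem \ref{t2}, a proof would have to use more than Assumptions \ref{a1} -- \ref{a3}.

\section{Results Related to Stability of Optimal Filter}\label{s3}

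In this section, we find a Lyapunov function for the filter recursion, and we bound the likelihood of future observations. Ratios similar to $\Lambda_\epsilon$ below are used in the study of quasi-stationary distributions \cite{CV}. Multiplicative drift conditions were applied to particle filters in \cite{Wh}.

Up to the end of Subsection \ref{s61}, the hypotheses of Theorem \ref{t1} are in force, $n$ and $\boldsymbol y$ are fixed with $M_n(\boldsymbol y)\le M$, and we consider one coordinate of the gradient. The symbols $C<\infty$ and $\rho\in(0,1)$ denote constants that may change from line to line. The symbol $o(\ell)$ denotes a non-decreasing function with $o(\ell)/\ell\to0$. They depend only on $K,\lambda,\kappa,\psi,M$ and on a number $\epsilon\in(0,1]$. This number will be fixed in Section \ref{s4} in terms of $K,\lambda$. The constants $A_0,A_1,\dots$ and $K_1,K_2$ depend only on $K,\lambda$.

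Put $U_j=U(y_j)$ and $g_j=e^{-D_{y_j}}$. Then $0<g_j\le1$, and $g_j\ge e^{-U_j}$ on $\cC$. For $1\le\ell\le n$ and $R\ge1$, the bound on $M_n$ gives
\begin{equation}\label{data}
\sum_{j=n-\ell}^{n-1}U_j\le M\ell,\qquad\sum_{j=n-\ell}^{n-1}(U_j-R)^+\le\delta(R)\ell,\qquad U_{n-\ell}\le o(\ell),
\end{equation}
where $\delta(R)=M\sup_{u\ge R}u/\psi(u)\to0$ as $R\to\infty$.

Let $E_x$, $P_x$ refer to the signal started at $x$. Jensen's inequality gives $\Pi e^{\epsilon V}\le e^{\epsilon\lambda V+K}$. Hence $\exp\big((1-\lambda)\epsilon\sum_{j\le i}V(X_j)+\lambda\epsilon V(X_i)-Ki\big)$ is a supermartingale, and
\begin{equation}\label{mult}
E_x\exp\Big((1-\lambda)\epsilon\sum_{j=0}^iV(X_j)\Big)\le e^{\epsilon V(x)+Ki}.
\end{equation}
Markov's inequality gives $\xi(\cC)\ge1/2$. There is a point $x$ with $V(x)\le K$, and $\Pi(x,\cC)\ge1/2$ at this point. So $\mu(\cC)\ge e^{-K}/2$. Consequently, for every $x$,
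\begin{equation}\label{minor}
\Pi(x,\cC)\ge c_0e^{-KV(x)},\qquad c_0=\tfrac12e^{-K-3K^2}.
\end{equation}

For a probability measure $\eta$, define
\[
\Psi_j\eta=\frac{g_j\,\eta}{\eta(g_j)},\qquad\Phi_j\eta=(\Psi_j\eta)\Pi,\qquad\Lambda_\epsilon(\eta)=\log\frac{\eta(e^{\epsilon V})}{\eta(\cC)}.
\]
Then $P_{j+1}=\Phi_jP_j$ and $\Lambda_\epsilon(\xi)\le\Lambda_1(\xi)\le K+1$. Both $\eta(e^{\epsilon V})$ and $1/\eta(\cC)$ are at most $e^{\Lambda_\epsilon(\eta)}$.

\begin{lemma}\label{l31}
Let $\vartheta_\epsilon=(\lambda+K/\epsilon)/(1+K/\epsilon)<1$. There exists $K_1$ such that, for every probability measure $\eta$,
\begin{align}
\Lambda_1(\eta\Pi)&\le(K+1)\log\eta(e^V)+K_1,\label{ly0}\\
\Lambda_\epsilon(\Phi_j\eta)&\le\vartheta_\epsilon\Lambda_\epsilon(\eta)+U_j+K_1.\label{ly}
\end{align}
\end{lemma}

\begin{proof}
Let $v=\log\eta(e^{\epsilon V})$ and $z=-\log\eta(\cC)$. Jensen's inequality gives $\eta\Pi(e^{\epsilon V})\le e^{\lambda v+K}$ and $\eta(e^{-KV})\ge e^{-Kv/\epsilon}$. We also have $\eta(e^{-KV})\ge e^{-3K^2-z}$. By \eqref{minor}, with $K_1=K+3K^2-\log c_0$,
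\[
\Lambda_\epsilon(\eta\Pi)\le\lambda v+\min\{z,Kv/\epsilon\}+K_1 .
\]
This proves \eqref{ly0}. Now bound the minimum by $\vartheta_\epsilon z+(1-\vartheta_\epsilon)Kv/\epsilon$. As $\lambda+(1-\vartheta_\epsilon)K/\epsilon=\vartheta_\epsilon$, we get $\Lambda_\epsilon(\eta\Pi)\le\vartheta_\epsilon\Lambda_\epsilon(\eta)+K_1$. Apply this to $\Psi_j\eta$, and note that $\Lambda_\epsilon(\Psi_j\eta)\le\Lambda_\epsilon(\eta)+U_j$.
\end{proof}

For $0\le i\le n$, set
\[
b_i=K+1+\sum_{j<i}\vartheta_\epsilon^{\,i-1-j}(U_j+K_1+2).
\]
By \eqref{ly},
\begin{equation}\label{prop}
\Lambda_\epsilon(\eta)\le b_i+2\quad\Longrightarrow\quad\Lambda_\epsilon(\Phi_i\eta)\le b_{i+1}.
\end{equation}
In particular, $\Lambda_\epsilon(P_i)\le b_i$. By \eqref{data}, with $\ell=n-r+1$,
\begin{equation}\label{b}
\max_{r\le i\le n}b_i\le o(\ell),\qquad\sum_{i=r}^nb_i\le C\ell .
\end{equation}

Let $h_m(x)=E_x\prod_{j=m}^{n-1}g_j(X_{j-m})$, so that $h_n=1$.

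\begin{lemma}\label{l32}
Let $0\le m\le n$ and $\ell=n-m+1$. For a probability measure $\eta$, put $u=h_m/\eta(h_m)$. Then $\eta(u^7)\le\exp\big(o(\ell)+7\Lambda_\epsilon(\eta)\big)$.
\end{lemma}

\begin{proof}
Fix a large $R$. Let $\tau$ be the first $i\ge1$ with $V(X_i)\le R$. By \eqref{mult} with $\epsilon/7$ in place of $\epsilon$,
\[
P_x(\tau>i)\le e^{\epsilon V(x)/7-R_1i},\qquad R_1=(1-\lambda)\epsilon R/7-K .
\]
Put $I_i=\mu(1_{\{V\le R\}}h_{m+i})$. We split according to the value of $\tau$ and use $g_j\le1$, $p\le e^K$. This gives
\[
h_m(x)\le e^{\epsilon V(x)/7}\Big(\sum_{i=1}^{n-m}e^{K-R_1(i-1)}I_i+e^{-R_1(n-m)}\Big).
\]
Let $c_1=c_0e^{-3K^2}$, so that $\Pi(x,\cC)\ge c_1$ on $\cC$. Keep only the paths that stay in $\cC$ at times $0,\dots,i-1$ and then move to $\{V\le R\}$. We obtain
\[
\eta(h_m)\ge\eta(\cC)\,c_1^{i-1}\exp\Big(-\sum_{j=m}^{m+i-1}U_j-K(3K+R)\Big)I_i .
\]
Similarly, $\eta(h_m)\ge\eta(\cC)c_1^{n-m}\exp(-\sum_{j=m}^{n-1}U_j)$. Divide term by term and put $R_2=R_1+\log c_1$. Then
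\[
u(x)\le C_R\,\ell\,\exp\Big(\sum_{j=m}^{n-1}(U_j-R_2)^+\Big)\frac{e^{\epsilon V(x)/7}}{\eta(\cC)}\le C_R\,\ell\,e^{\delta(R_2)\ell}\,\frac{e^{\epsilon V(x)/7}}{\eta(\cC)} .
\]
Since $\delta(R_2)\to0$ as $R\to\infty$, we have $u\le e^{o(\ell)+\epsilon V/7}/\eta(\cC)$. The lemma follows.
\end{proof}

\section{Results Related to Stability of Particle Approximations}\label{s4}

We first prove crude bounds that are uniform in time but polynomial in $N$. We then show that the particles obey \eqref{ly}, up to a constant, during the last $O(\log N)$ steps. The exceptional probability is small enough to offset the crude bounds.

Let $\cF_k$ be the $\sigma$-algebra generated by the particles up to time $k$, with $\cF_{-1}$ trivial. Let $\eta_0=\xi$ and $\eta_{k+1}=\Phi_k\hat\xi_k$. Given $\cF_{k-1}$, the particles at time $k$ are independent with law $\eta_k$. Put
\[
\bar V_k=\max_iV(X_{k,i}),\qquad\Omega_k=\max_i\omega(X_{k,i}),\qquad\osc W_k=\max_{i,j}|W_{k,i}-W_{k,j}| .
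\]
The $L_q$ norm with respect to $P$ is denoted by $\|\cdot\|_q$.

\begin{lemma}\label{l41}
There exist $A_0,A_1,A_2$ such that the following holds for all $N\ge2$.

(i) $Ee^{\bar V_k}\le N^{A_0}$ for every $k$.

(ii) Among any $\ell$ consecutive times, the probability that at least $\ell/4$ have $\bar V_j>A_1\log N$ is at most $N^{-\ell}$.

(iii) $\|\Omega_n(1+\osc W_k)\|_4\le C(n-k+1)^KN^{A_2}$ for $0\le k\le n$.
\end{lemma}

\begin{proof}
Whatever the weights are, $E(e^{\bar V_{k+1}}|\cF_k)\le Ne^{\lambda\bar V_k+K}$. Also $Ee^{\bar V_0}\le Ne^K\le N^{1+2K}$. Induction and Jensen's inequality give (i), with $A_0=(1+2K)/(1-\lambda)$.

The argument used for \eqref{mult} gives $E\exp\big((1-\lambda)\sum_{j=k}^{k+\ell-1}\bar V_j\big)\le N^{A_0\ell}$. Markov's inequality then gives (ii), with $A_1=4(A_0+1)/(1-\lambda)$.

Each row of $B_j$ dominates $\gamma_j=e^{-K(\bar V_{j-1}+\bar V_j+1)}$ times the probability vector of $\Psi_{j-1}\hat\xi_{j-1}$. Hence \eqref{W} gives
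\[
\osc W_k\le2\sum_{l=0}^k\tau_l\prod_{j=l+1}^k(1-\gamma_j),
\]
where $\tau_0=\Omega_0$ and $\tau_l=2U_{l-1}^K\Omega_{l-1}\Omega_l$. Put $\ell=k-l+1$. Since $\omega^{32}\le Ce^V$, part (i) and \eqref{data} give
\[
\|\tau_l\|_{16}\le C(n-k+1)^K\ell^KN^{2A_0}.
\]
By (ii), outside an event of probability $N^{-\ell}$, at least $\ell/2-1$ of the numbers $\gamma_j$ in the product are at least $N^{-A'}$, where $A'=2K(A_1+1)$. So the $L_{16}$ norm of the product is at most $C\exp(-\ell N^{-A'}/2)+2^{-\ell/16}$. Summing over $l$, we get
\[
\|\osc W_k\|_8\le C(n-k+1)^KN^{2A_0+(K+1)A'}.
\]
Together with $\|\Omega_n\|_8\le CN^{A_0}$, this proves (iii).
\end{proof}

Let $A_3=4(A_2+1)$. Let $A\ge1$ be a number to be chosen later, and put
\[
J=\lceil A\log N\rceil,\qquad n_1=\max\{0,n-2J\}.
\]
The constants $C$, $\rho$ and the functions $o(\ell)$ never depend on $A$. ``For large $N$'' means for $N\ge N_0$, where $N_0$ may depend on $A$ and on $K,\lambda,\kappa,\psi,M$. For $n_1\le m\le n+1$, define
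\[
G_m=\big\{\Lambda_\epsilon(\eta_{n_1})\le b_{n_1},\ \ \Lambda_\epsilon(\hat\xi_j)\le b_j+2\text{ for }n_1\le j<m\big\}\in\cF_{m-1}.
\]
These events decrease in $m$. By \eqref{prop}, $\Lambda_\epsilon(\eta_j)\le b_j$ on $G_m$ for $n_1\le j\le\min\{m,n\}$.

\begin{proposition}\label{p42}
There exist $\epsilon\in(0,1]$ and $s\ge1$, depending only on $K,\lambda$, such that the following holds in both cases of Theorem \ref{t1}. If $A\ge C$, then $P(G_{n+1}^c)\le N^{-A_3}$ for large $N$.
\end{proposition}

\begin{proof}
\emph{Constants.} Let $A'=(K+1)A_1+1$, and let $T_0$ be an integer with $\vartheta_1^{T_0}A'\le1/4$. Set
\[
A_4=(A'+2)T_0,\quad A_5=A_3+A_4+3,\quad\epsilon=\frac1{4(A_0+A_5)},\quad s=\frac{8(A_4+1)}{1-\vartheta_\epsilon},\quad K_2=K_1+3K+4 .
\]
Let $T=\lceil N^{A_4+1}\rceil$ in case (a), and $T=4J$ in case (b). For $n-T\le j<n$, we have $U_j\le s^{-1}\log(MT)$ in case (a), and $U_j\le o(4J)$ in case (b). In both cases, for large $N$ and all such $j\ge0$,
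\begin{equation}\label{mild}
U_j+K_2\le\tfrac14(1-\vartheta_\epsilon)\log N\le\tfrac14(1-\vartheta_1)\log N .
\end{equation}

Call $j$ a \emph{return time} if $\Lambda_1(\eta_j)\le\frac12\log N$. For large $N$, time $0$ is a return time. In Steps 1 and 2 we assume $n\ge T$. We show there that $[n-T,n-3J]$ contains a return time with probability at least $1-N^{-A_3-1}$.

\emph{Step 1: return in case (a).} Given $\cF_{j-1}$, the event $X_{j,1}\in\cC$ has probability $\eta_j(\cC)\ge e^{-\Lambda_1(\eta_j)}$. Condition also on this event. Then $N\hat\xi_j(\cC)-1$ is binomial, so the mean of $1/\hat\xi_j(\cC)$ is at most $1/\eta_j(\cC)$. The mean of $\hat\xi_j(e^V)$ is at most $2e^{3K}\eta_j(e^V)$. With probability at least $1/2$, neither variable exceeds four times its bound. By \eqref{ly},
\begin{equation}\label{force}
P\big(\Lambda_1(\eta_{j+1})\le\vartheta_1\Lambda_1(\eta_j)+U_j+K_2\,\big|\,\cF_{j-1}\big)\ge\tfrac12e^{-\Lambda_1(\eta_j)} .
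\end{equation}

Suppose that $\bar V_j\le A_1\log N$. Then \eqref{ly0} gives $\Lambda_1(\eta_{j+1})\le A'\log N$. Suppose that the event in \eqref{force} occurs at the next $T_0$ times. By \eqref{mild}, $\Lambda_1(\eta_i)$ stays below $(A'+1)\log N$ during these steps, and $j+T_0+1$ is a return time. Given $\cF_j$, this has probability at least $(N^{-A'-1}/2)^{T_0}\ge N^{-A_4}$.

Make such attempts at successive stopping times $j\in[n-T,n-T/2]$ that satisfy $\bar V_j\le A_1\log N$ and are more than $T_0$ apart. By Lemma \ref{l41}(ii), there are at least $T/(4T_0+4)$ attempts, outside an event of probability $N^{-\lfloor T/2\rfloor}$. The probability that this many attempts are made and all fail is at most $e^{-N/(4T_0+4)}$. For large $N$, all attempts end before time $n-3J$.

\emph{Step 2: return in case (b).} Let $z_j=-\log\hat\xi_j(g_j)\ge0$ and $v_j=\log\hat\xi_j(e^V)$. Put $\bar\xi_j=\Psi_j\hat\xi_j$. Jensen's inequality gives
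\[
z_j\le\hat\xi_j(D_{y_j}),\qquad\bar\xi_j(D_{y_j})\le\log\bar\xi_j(1/g_j)=z_j,\qquad\bar\xi_j(V)\le\log\bar\xi_j(e^V)\le v_j+z_j .
\]
By Assumptions \ref{a1} and \ref{a4},
\begin{align*}
E(z_{j+1}|\cF_j)&\le\lambda z_j+\tfrac14(1-\lambda)^2(v_j+z_j)+e^{K(U_j+U_{j+1})},\\
E(v_{j+1}|\cF_j)&\le\lambda(v_j+z_j)+K .
\end{align*}
Put $\cL_j=z_j+\frac12(1-\lambda)v_j$, $\lambda'=(1+\lambda)/2$ and $\Delta_j=e^{K(U_j+U_{j+1})}+K$. Then
\[
E(\cL_{j+1}|\cF_j)\le\lambda'\cL_j+\Delta_j,\qquad E\cL_0\le e^{KU_0}+K .
\]
Iterating and using \eqref{data}, we get $E\cL_{n-4J}\le e^{o(J)}$.

Let $R=(1-\lambda)\log N/(8K+8)$. By \eqref{ly0}, $j+1$ is a return time if $\cL_j\le R$ and $N$ is large. On $\{\cL_j>R\}$, we have $E(\cL_{j+1}|\cF_j)\le(\lambda'+\Delta_j/R)\cL_j$. Therefore
\begin{equation}\label{noret}
P\big(\cL_j>R\text{ for }n-4J\le j<n-3J\big)\le e^{o(J)}\prod_{j=n-4J}^{n-3J-2}(\lambda'+\Delta_j/R).
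\end{equation}
Let $\lambda''=(1+\lambda')/2$, and fix $R'$ with $32K\delta(R')\le\log(1/\lambda'')$. For large $N$,
\[
\lambda'+\Delta_j/R\le\lambda''\exp\big(K(U_j-R')^++K(U_{j+1}-R')^+\big).
\]
By \eqref{data}, the right side of \eqref{noret} is at most $e^{o(J)}(\lambda'')^{3J/4-1}$. If $A\ge C$, this is at most $N^{-A_3-1}$ for large $N$.

\emph{Step 3: after a return.} Define
\[
\mathcal B_j=\big\{\Lambda_\epsilon(\eta_j)\le\tfrac12\log N,\ \ \Lambda_\epsilon(\hat\xi_j)>\Lambda_\epsilon(\eta_j)+2\big\}.
\]
If $\Lambda_\epsilon(\eta_j)\le\frac12\log N$, then $\eta_j(\cC)\ge N^{-1/2}$. By Chernoff's bound, $\hat\xi_j(\cC)<\eta_j(\cC)/2$ then has conditional probability at most $e^{-\sqrt N/8}$. By Lemma \ref{l41}(i), $P(e^{\epsilon\bar V_j}>N^{1/4})\le N^{-A_5}$. By Hoeffding's inequality, the empirical mean of $\min\{e^{\epsilon V},N^{1/4}\}$ exceeds $\eta_j(e^{\epsilon V})+1$ with probability at most $e^{-2\sqrt N}$. Since $\eta_j(e^{\epsilon V})\ge1$ and $\log4<2$, we conclude that $P(\mathcal B_j)\le2N^{-A_5}$ for large $N$. So the union of the $\mathcal B_j$ over $\max\{0,n-T\}\le j\le n$ has probability at most $N^{-A_3}/2$.

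Work outside this union. If $n<T$, let $j=0$. Otherwise, let $j$ be a return time in $[n-T,n-3J]$. Recall that $\Lambda_\epsilon\le\Lambda_1$. Induction on $i\ge j$, using \eqref{ly} and \eqref{mild}, gives
\[
\Lambda_\epsilon(\hat\xi_i)\le\Lambda_\epsilon(\eta_i)+2,\qquad\Lambda_\epsilon(\eta_{i+1})\le\vartheta_\epsilon\Lambda_\epsilon(\eta_i)+U_i+K_1+2\le\tfrac12\log N ,
\]
the first for $i\le n$ and the second for $i<n$. Hence, for $n_1\le i\le n$,
\[
\Lambda_\epsilon(\eta_i)\le\vartheta_\epsilon^{\,i-j}\Lambda_\epsilon(\eta_j)+b_i-K-1 .
\]
If $n<T$, the first term on the right is at most $K+1$. Otherwise, it is at most $\vartheta_\epsilon^J\log N$, which is at most $1$ for large $N$. In either case, $G_{n+1}$ occurs.
\end{proof}

\section{Results Related to Path Measures}\label{s5}

In this section, we interpolate between the exact and the particle smoothing distributions, and we show that all the interpolating measures decorrelate exponentially fast. The backward particle measure and its unbiasedness are due to \cite{DDS0}. The interpolation is the path-space form of the decomposition used in \cite{DMG} and \cite{TD}. The exchange argument in Lemma \ref{l52} comes from \cite{KV} and \cite{DFMP}.

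For $j\ge1$, let $e_j(x)=\int p(x|x')(\Psi_{j-1}\hat\xi_{j-1})(dx')>0$ be the density of $\eta_j$. For $0\le m\le n+1$, let $\PP_m$ be the probability measure proportional to
\[
\nu_0(dx_0)\prod_{j=1}^ng_{j-1}(x_{j-1})\,p(x_j|x_{j-1})\,\nu_j(dx_j).
\]
Here $\nu_0=\xi$ if $m=0$, and $\nu_0=\hat\xi_0$ otherwise. For $j\ge1$, we set $\nu_j=\hat\xi_j/e_j$ if $j<m$, and $\nu_j=\mu$ if $j\ge m$. Thus $\PP_m$ is $\cF_{m-1}$-measurable, and $\PP_0=\PP$.

Consider the factors up to time $j$, and integrate out $x_0,\dots,x_{j-1}$. By induction, the result is a multiple of the probability measure $\xi_j^m$, where
\[
\xi_j^m=\hat\xi_j\ \ (j<m),\qquad\xi_m^m=\eta_m,\qquad\xi_j^m=\Phi_{j-1}\xi_{j-1}^m\ \ (j>m).
\]
This has two consequences.

\begin{enumerate}
\item[(P1)] Under $\PP_{n+1}$, the point $x_n$ has law $\hat\xi_n$, and the reversed path is a Markov chain with transition matrices $B_k$. So $W_{k,i}$ is the conditional mean of $t_0+\dots+t_k$ given $x_k=X_{k,i}$, and $\hat\zeta_n(\varphi)=\sum_{k=0}^n\Cov_{\PP_{n+1}}(t_k,\varphi(x_n))$.
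\item[(P2)] For $m\le n$, the measures $\PP_m$ and $\PP_{m+1}$ have a common conditional law given $x_m$. With $u_m=h_m/\eta_m(h_m)$, the law of $x_m$ is $u_m\eta_m$ under $\PP_m$, and $u_m\hat\xi_m/\hat\xi_m(u_m)$ under $\PP_{m+1}$.
\end{enumerate}

Let $G_0$ be the sure event. This agrees with the earlier definition when $n_1=0$. Call $(m,r)$ \emph{admissible} if $0\le r\le n$ and either $m=0$ or $n_1\le r\le m\le n+1$. For such a pair, write
\[
\ell=n-r+1,\qquad\EE_m(F)=E\big(1_{G_m}\PP_m(F)\big).
\]
Here $F$ may depend on the path and on the particles before time $m$.

A family of such functions is called \emph{moderate} if $\EE_m|F|^q\le e^{o(\ell)}$ for each $q\ge1$, where $o(\ell)$ may depend on $q$. It is called \emph{small} if, in addition, $\EE_m|F|\le C\rho^\ell$. Sums, products and $\PP_m$-conditional expectations of moderate functions are moderate. Since $\EE_m|F|^q\le(\EE_m|F|\cdot\EE_m|F|^{2q-1})^{1/2}$, every moment of a small function is exponentially small in $\ell$. In particular, the product of a small and a moderate function is small.

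\begin{lemma}\label{l51}
Let $(m,r)$ be admissible, and let $c=(1-\lambda)\epsilon$. Then
\[
\EE_m\exp\Big(c\sum_{j=r}^nV(x_j)\Big)\le e^{C\ell}.
\]
Consequently, $\omega(x_j)$ is moderate for $r\le j\le n$. So is $t_k$, for $r<k\le n$ and for $k=r=0$.
\end{lemma}

\begin{proof}
Let $F=\exp(c\sum_{j=r}^nV(x_j))$. The law of $x_{r:n}$ under $\PP_m$ is $\Gamma/\Gamma(1)$, where
\[
\Gamma(dx_{r:n})=\xi_r^m(dx_r)\prod_{j=r+1}^ng_{j-1}(x_{j-1})p(x_j|x_{j-1})\nu_j(dx_j).
\]
On $G_m$, we have $\Lambda_\epsilon(\xi_j^m)\le b_j+2$ for $r\le j\le n$, by \eqref{prop}. Using \eqref{data} and \eqref{b}, we get
\[
\Gamma(1)=\prod_{j=r}^{n-1}\xi_j^m(g_j)\ge\exp\Big(-\sum_{j=r}^{n-1}(U_j+b_j+2)\Big)\ge e^{-C\ell}\quad\text{on }G_m .
\]
Suppose that $n_1\le r\le m$. Given $\cF_{j-1}$, the mean of $\hat\xi_j/e_j$ is $\mu$, and the mean of $\hat\xi_j$ is $\eta_j$. We condition successively on $\cF_{m-2},\dots,\cF_{r-1}$, and then use $g_j\le1$ and \eqref{mult}. This gives
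\[
E(\Gamma(F)|\cF_{r-1})\le\eta_r(e^{\epsilon V})e^{K\ell}.
\]
On $G_r\supseteq G_m$, the right side is at most $e^{b_r+K\ell}$. The first claim follows. For $m=0$ the proof is the same, with $P_r$ in place of $\eta_r$ and no conditioning.

For each $\delta\in(0,1)$, we have $\omega(x_j)^q\le C_{q,\delta}F^\delta$. By Jensen's inequality, $\EE_m\,\omega(x_j)^q\le C_{q,\delta}e^{\delta C\ell}$. So $\omega(x_j)$ is moderate. Finally, $|t_0|\le\omega(x_0)$, and $|t_k|\le2(M\ell)^K\omega(x_{k-1})\omega(x_k)$ for $r<k\le n$.
\end{proof}

\begin{lemma}\label{l52}
For each admissible $(m,r)$, there exists an $\cF_{m-1}$-measurable $\beta_m\in[0,2]$ with $E(1_{G_m}\beta_m)\le C\rho^\ell$ and the following property. Let $r\le a<b\le n$ with $b-a\ge\ell/4$. Let $F$ be a function of $x_{0:a}$, and let $H$ be a function of $x_{b:n}$. Then
\begin{equation}\label{cov}
|\Cov_{\PP_m}(F,H)|\le3\beta_m^{1/2}\,\PP_m(F^4)^{1/4}\,\PP_m(H^4)^{1/4}.
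\end{equation}
If $m\le a$, then, with $\beta_0$ corresponding to the pair $(0,r)$,
\begin{equation}\label{forget}
|\PP_m(H)-\PP_0(H)|\le(\beta_m+\beta_0)^{1/2}\big(\PP_m(H^2)^{1/2}+\PP_0(H^2)^{1/2}\big).
\end{equation}
In particular, the left sides are small when $F$ and $H$ are moderate (in \eqref{forget}, for both pairs).
\end{lemma}

\begin{proof}
Let $\mathcal E$ be the set of paths with $V(x_j)>R$ for more than $\ell/50$ indices $j\in[r,n]$. By Lemma \ref{l51}, $\EE_m(1_{\mathcal E})\le e^{C\ell-cR\ell/50}$. Fix $R$ so that this is at most $e^{-\ell}$. Put
\[
\rho_R=1-e^{-4KR-2K},\qquad\beta_m=\rho_R^{\ell/6}+\PP_m(\mathcal E).
\]

Consider two independent paths $x$ and $x'$, with laws $\PP_m$ and $\PP_{m'}$. We take $m'=m$ for \eqref{cov}, and $m'=0$ for \eqref{forget}. In both cases, the two laws have the same $\nu_j$ for $j>a$. Let $I_j$ be the indicator that $V\le R$ at all four points $x_{j-1},x_j,x'_{j-1},x'_j$. Write
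\[
\pi_j:=p(x_j|x_{j-1})p(x'_j|x'_{j-1})=e^{-4KR}I_j+\tilde\pi_j .
\]
Assumption \ref{a1} gives $0\le\tilde\pi_j\le\rho_R^{I_j}\pi_j$. With all indices ranging over $(a,b]$, we have
\[
\prod_j\pi_j=\prod_j\tilde\pi_j+\sum_j\Big(\prod_{i<j}\tilde\pi_i\Big)e^{-4KR}I_j\prod_{i>j}\pi_i .
\]
Insert this into the joint law. The $j$-th term of the sum gives a measure that is invariant under exchanging $x_{j:n}$ and $x'_{j:n}$. This exchange reverses the sign of $H(x)-H(x')$, and it preserves any function $\tilde F$ of $(x_{0:a},x'_{0:a})$. So these terms contribute nothing to the mean of $\tilde F\cdot(H(x)-H(x'))$. With $S=\sum_{a<j\le b}I_j$, we obtain
\[
\big|(\PP_m\otimes\PP_{m'})\big(\tilde F\cdot(H(x)-H(x'))\big)\big|\le(\PP_m\otimes\PP_{m'})\big(|\tilde F|\,|H(x)-H(x')|\,\rho_R^S\big).
\]
If neither path lies in $\mathcal E$, then $S\ge\ell/4-4\ell/50\ge\ell/6$. So the mean of $\rho_R^{2S}$ is at most $\beta_m+\beta_{m'}$. Now apply H\"older's inequality. The choice $\tilde F=(F(x)-F(x'))/2$ gives \eqref{cov}, and $\tilde F=1$ gives \eqref{forget}.
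\end{proof}

\section{Proof of Main Results}\label{s6}

\subsection{Proof of Theorem \ref{t1} and Corollary \ref{c1}}\label{s61}

Write $\varphi$ for $\varphi(x_n)$, and put $c_{k,m}=\Cov_{\PP_m}(t_k,\varphi)$. By (P1),
\[
\hat\zeta_n(\varphi)-Q_n(\varphi)=\sum_{k=0}^n(c_{k,n+1}-c_{k,0}).
\]
We will write this error as a centered term of order $N^{-1/2}$ plus a remainder whose $L_2$ norm is of order $N^{-1}$.

\emph{Step 1: crude bounds.} Lemmas \ref{l51} and \ref{l52}, with $m=0$ and $r=\max\{0,k-1\}$, give $|c_{k,0}|\le C\rho^{n-k}$. Hence $|Q_n(\varphi)|\le C$. Lemma \ref{l51} also gives $|P_n(\varphi)|\le C$. Since $|\hat\zeta_n(\varphi)|\le\Omega_n\osc W_n$, Lemma \ref{l41}(iii) yields
\begin{equation}\label{crude}
\|\hat\xi_n(\varphi)-P_n(\varphi)\|_4+\|\hat\zeta_n(\varphi)-Q_n(\varphi)\|_4\le CN^{A_2}.
\end{equation}
It is therefore enough to consider large $N$.

\emph{Step 2: the good event.} For $n_1\le m\le n$, Lemma \ref{l32} and \eqref{b} give
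\begin{equation}\label{u7}
\eta_m(u_m^7)\le e^{o(n-m+1)}\quad\text{on }G_m .
\end{equation}
As $n-m\le2J$, we have $\eta_m(u_m^2)\le\sqrt N$ on $G_m$ for large $N$. Recall that $u_m\ge0$ and $\eta_m(u_m)=1$. The lower-tail bound for sums of non-negative variables gives
\[
P\big(\hat\xi_m(u_m)<\tfrac12\,\big|\,\cF_{m-1}\big)\le\exp\big(-N/(8\eta_m(u_m^2))\big).
\]
Let $G$ be the event that $G_{n+1}$ occurs and $\hat\xi_m(u_m)\ge1/2$ for all $n_1\le m\le n$. By Proposition \ref{p42}, $P(G^c)\le2N^{-A_3}$ for large $N$.

\emph{Step 3: old scores.} Suppose that $n\ge J$, and put $k_0=n-J$. By Step 1, $\sum_{k\le k_0}|c_{k,0}|\le C\rho^J$. By (P1), $\sum_{k\le k_0}c_{k,n+1}$ is the covariance under $\PP_{n+1}$ of $\varphi$ and $W_{k_0}$, the latter viewed as a function of $x_{k_0}$. Apply \eqref{cov} with $m=n+1$, $r=a=k_0$, $b=n$ and $F=W_{k_0}-W_{k_0,1}$. Together with Lemma \ref{l41}(iii), this gives
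\begin{equation}\label{old}
\Big\|1_G\sum_{k\le k_0}(c_{k,n+1}-c_{k,0})\Big\|_2\le C\rho^J+3\big\|1_G\beta_{n+1}^{1/2}\big\|_4\big\|\Omega_n\osc W_{k_0}\big\|_4\le C\rho^JN^{A_2}.
\end{equation}

The remaining indices form the set $\mathcal K=\{k\ge0:n-J<k\le n\}$. For $k\in\mathcal K$, we write
\[
c_{k,n+1}-c_{k,0}=(c_{k,n_1}-c_{k,0})+\sum_{m=n_1}^n(c_{k,m+1}-c_{k,m}).
\]

\emph{Step 4: old particles.} The first difference vanishes if $n_1=0$. Otherwise, apply \eqref{forget} with $m=r=a=n_1$ and $b=n-J$ to the functions $t_k\varphi$, $t_k$ and $\varphi$. It follows that $c_{k,n_1}-c_{k,0}$ is small, with $\ell=2J+1$. Hence
\begin{equation}\label{init}
\sum_{k\in\mathcal K}\|1_G(c_{k,n_1}-c_{k,0})\|_2\le C\rho^J .
\end{equation}

\emph{Step 5: local errors.} Fix $k\in\mathcal K$ and $n_1\le m\le n$. Let $r=\max\{0,\min\{k-1,m\}\}$. Then $(m,r)$ is admissible. Put $\bar t=t_k-\PP_m(t_k)$ and $\bar\varphi=\varphi-\PP_m(\varphi)$. Define functions of $x_m$ by
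\[
f_1=\PP_m(\bar t\,|x_m),\qquad f_2=\PP_m(\bar\varphi|x_m),\qquad f_3=\PP_m(\bar t\bar\varphi|x_m)-c_{k,m}.
\]
They are moderate, and $\eta_m(u_mf_i)=0$. With $Z_i=\hat\xi_m(u_mf_i)$ and $Z_0=\hat\xi_m(u_m)-1$, property (P2) gives
\begin{equation}\label{local}
c_{k,m+1}-c_{k,m}=\frac{Z_3}{1+Z_0}-\frac{Z_1Z_2}{(1+Z_0)^2}.
\end{equation}

We claim that $f_3$ is small, and that at least one of $f_1,f_2$ is small. We may assume $\ell\ge4$. Let $\bar\chi_i$ be $\operatorname{sign}f_i(x_m)$ minus its $\PP_m$-mean. Then
\[
\PP_m|f_1|=\PP_m(\bar\chi_1\bar t),\qquad\PP_m|f_2|=\PP_m(\bar\chi_2\bar\varphi),\qquad\PP_m|f_3|=\PP_m(\bar\chi_3\bar t\bar\varphi).
\]
If $m<k$, consider the intervals $[m,k-1]$ and $[k,n]$. Otherwise, consider $[k,m]$ and $[m,n]$. Their lengths add up to at least $\ell-2$. So one of them, say $[a,b]$, has length at least $\ell/4$.

Each of $\bar\chi_i$, $\bar t$, $\bar\varphi$ depends only on $x_{0:a}$ or only on $x_{b:n}$, and both sides occur. Thus one of these three centered variables is alone on its side, and $\PP_m(\bar\chi_3\bar t\bar\varphi)$ is a covariance across $[a,b]$. Moreover, at least one of $\bar t,\bar\varphi$ lies on the side opposite to $x_m$. The claim follows from \eqref{cov}.

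If $\eta_m(f)=0$, then $E(\hat\xi_m(f)^4|\cF_{m-1})\le3N^{-2}\eta_m(f^4)$. By the Cauchy--Schwarz inequality,
\[
\eta_m(u_m^4f_i^4)\le\eta_m(u_m^7)^{1/2}\,\PP_m(f_i^8)^{1/2}.
\]
Using \eqref{u7}, we get
\[
\|1_{G_m}Z_0\|_4\le\frac{e^{o(\ell)}}{\sqrt N},\qquad\|1_{G_m}Z_i\|_4\le\frac{e^{o(\ell)}}{\sqrt N}\,(\EE_mf_i^8)^{1/8}\quad(i=1,2,3).
\]
Let $d_{k,m}=1_{G_m}Z_3$. Since $G_m\in\cF_{m-1}$, we have $Ed_{k,m}=0$. On $G$, the right side of \eqref{local} differs from $d_{k,m}$ by at most $2|Z_0Z_3|+4|Z_1Z_2|$. The claim therefore gives
\begin{equation}\label{loc2}
\|d_{k,m}\|_4\le\frac{C\rho^\ell}{\sqrt N},\qquad\big\|1_G(c_{k,m+1}-c_{k,m}-d_{k,m})\big\|_2\le\frac{C\rho^\ell}{N}.
\end{equation}

\emph{Step 6: conclusion.} For each $\ell$, there are at most $C\ell$ pairs $(k,m)$. So $\mathcal M=\sum_{k,m}d_{k,m}$ satisfies $E\mathcal M=0$ and $\|\mathcal M\|_4\le C/\sqrt N$. Put
\[
\mathcal R=\hat\zeta_n(\varphi)-Q_n(\varphi)-\mathcal M .
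\]
None of the constants depends on $A$. We now fix $A$ so large that Proposition \ref{p42} applies and $\rho^JN^{A_2}\le1/N$. Then \eqref{old}, \eqref{init} and \eqref{loc2} give $\|1_G\mathcal R\|_2\le C/N$. By \eqref{crude} and Step 2,
\[
\|1_{G^c}\mathcal R\|_2\le\|\mathcal R\|_4\,P(G^c)^{1/4}\le CN^{A_2-A_3/4}=C/N .
\]
Hence $\|\mathcal R\|_2\le C/N$. This proves \eqref{bias} and \eqref{mse} for $\hat\zeta_n$.

For $\hat\xi_n$, write
\[
\hat\xi_n(\varphi)-P_n(\varphi)=\big(\PP_{n_1}(\varphi)-\PP_0(\varphi)\big)+\sum_{m=n_1}^n\big(\PP_{m+1}(\varphi)-\PP_m(\varphi)\big).
\]
The first difference was bounded in Step 4. The $m$-th summand equals $Z_2/(1+Z_0)$. With $r=m$, the function $f_2$ is small by \eqref{cov}. Steps 5 and 6 now apply with $d_m=1_{G_m}Z_2$. This completes the proof of Theorem \ref{t1}. \qed

\begin{proof}[Proof of Corollary \ref{c1}]
In the first case, take $\psi(u)=e^{su}$. In the second case, the de la Vall\'ee-Poussin lemma provides a gauge with $E\psi(U(Y_0))<\infty$. The maximal ergodic inequality, applied to the time-reversed sequence, gives
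\[
P\big(M_n(\boldsymbol Y)>M\big)\le E\psi(U(Y_0))/M
\]
for every $n$. Apply Theorem \ref{t1} with $M=E\psi(U(Y_0))/\delta$.
\end{proof}

\subsection{Proof of Theorem \ref{t2}}

We first construct a scalar model. Its observation function makes typical data push the particles outwards over a long range. The particles enter this range at a small cost, but they can leave its far end only at a much larger cost. In this subsection, $P$ and $E$ include the randomness of the data.

\emph{The model.} Let $k=20000$ and $a=1-1/(100k)$. Let
\[
X_{t+1}=aX_t+Z_{t+1},\qquad Y_t=h(X_t)+Z'_t,
\]
with independent standard Gaussian noises and $X_0$ stationary. Put $L_1=4k$ and $L_{j+1}=L_j^4$. For each scale $L=L_j$, define the cells $I_i=\{x:iL\le|x|<(i+1)L\}$. Set
\[
h=(4k-i)kL\ \text{ on }I_i\ \ (1\le i<k),\qquad h=-(4k-i)kL\ \text{ on }I_i\ \ (k\le i<2k).
\]
Set $h=0$ outside these cells. Make $h$ continuous by linear interpolation on an interval of length $e^{-L_j^3}$ at each jump of scale $L_j$. Then $|h(x)|\le C|x|$.

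Fix a large $j$, and put $L=L_j$, $N=\lceil e^{L^2}\rceil$ and $T=\lceil e^{51L^2}\rceil$. We have $|h|\le L$ on $I_0$, apart from the interpolation intervals at scale $L$. We generate each particle by selecting a parent from the preceding generation, multiplying it by $a$, and adding its own Gaussian noise. Let $\mathsf m_t$ be the smallest modulus of the $N$ parents selected from generation $t$.

\emph{The regular event.} Fix $n>T$. Let $\mathcal G$ be the event that the following hold at all times $t\in[n-T,n]$.
\begin{enumerate}
\item[(R1)] $|X_t|<kL$ and $|Z'_t|\le kL/8$.
\item[(R2)] All particle noises have modulus at most $kL/2$. At least one of them has modulus at least $1.1L$ and the sign of the corresponding parent.
\item[(R3)] All particles have modulus at most $L^3$. Neither the signal nor a particle lies in an interpolation interval at scale $L$.
\item[(R4)] Every parent $x$ selected from generation $t$ satisfies $|h(x)-Y_t|<\min_i|h(X_{t,i})-Y_t|+kL/4$.
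\end{enumerate}
At a given time, each of these fails with probability at most $Ce^{-100L^2}$, for the following reasons.
\begin{itemize}
\item For (R1), the variance of $X_t$ is at most $100k$, and $k/200=100$.
\item For (R2), the first part follows from the Gaussian tail bound. In the second part, each particle succeeds with probability at least $e^{-0.7L^2}$, independently of the others.
\item For (R3), the largest modulus in generation $t+1$ is at most $a$ times that in generation $t$, plus the largest noise modulus. By induction and Jensen's inequality, $E\exp(\max_i|X_{t,i}|)\le e^{CL^2}$. The second part holds because the transition density is bounded.
\item For (R4), a particle violating the inequality has relative weight at most $e^{-k^2L^2/32}$. So the failure probability is at most $N^2e^{-k^2L^2/32}$.
\end{itemize}
Hence $P(\mathcal G^c)\to0$ as $j\to\infty$, uniformly in $n$. By (R2), on $\mathcal G$,
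\begin{equation}\label{reach}
\mathsf m_{t-1}\ge iL,\quad 1\le i\le2k\quad\Longrightarrow\quad\max_l|X_{t,l}|\ge aiL+1.1L\ge(i+1)L .
\end{equation}

\emph{The particles do not leave the trap.} Suppose that $\mathcal G$ occurs and $\mathsf m_{t-1}\ge2kL$. By (R2), all particles of generation $t$ have modulus at least $kL$. So, at each particle, either $h\le-2k^2L$, or $h=0$ and the modulus is at least $2kL$. By \eqref{reach}, the second alternative occurs for some particle. By (R1), $h(X_t)\ge-L$, and therefore $Y_t\ge-kL/4$. Now (R4) allows only parents with $h=0$. Thus $\mathsf m_t\ge2kL$.

\emph{The particles enter the trap.} Cut $[n-T,n)$ into blocks of length $\lceil L\rceil+2k+2$. Suppose that $|X|<kL$ at the start of a block. Consider the following successive events.
\begin{enumerate}
\item At the time $t$ reached after $\lceil L\rceil$ steps, $|X_t|\le L$. This has probability at least $1/2$.
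\item If $\mathsf m_t<3L$, then both $X_{t+1}$ and the child of a parent of modulus $\mathsf m_t$ fall in $[3.1L,3.9L]$. This has probability at least $e^{-37L^2}$. On $\mathcal G$, conditions (R1) and (R4) then force all parents selected from generation $t+1$ to lie in $I_3$. If $\mathsf m_t\ge3L$, this step is skipped.
\item During the next $2k$ steps, the signal lies in $[-1,1]$ and all particle noises have modulus at most $1.9L$. This has probability at least $e^{-9L^2}$.
\end{enumerate}
Suppose that $\mathcal G$ and these three events occur. At the start of the third, $\mathsf m\ge3L$. During it, $|Y_t|\le kL/4$. If $\mathsf m_{t-1}\ge iL$ with $3\le i<2k$, then all particles of generation $t$ have modulus at least $3aL-1.9L\ge L$. By \eqref{reach}, one of them has modulus at least $(i+1)L$. On the cells $I_1,\dots,I_{2k}$, the value of $|h|$ drops by at least $kL$ from each cell to the next, and it then remains zero up to $L^3$. So (R4) gives $\mathsf m_t\ge(i+1)L$. Hence $\mathsf m\ge2kL$ by the end of the block.

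Given the past, the three events occur with probability at least $e^{-50L^2}$ in each block that starts with $|X|<kL$. There are at least $T/(2L)$ blocks. So the probability that $\mathcal G$ occurs and no block succeeds is at most $\exp(-e^{L^2}/(2L))$. Combining this with the preceding paragraphs, we obtain
\begin{equation}\label{trap}
\lim_{j\to\infty}\ \sup_{n>T}P\Big(\min_i|X_{n,i}|<kL_j\Big)=0 .
\end{equation}
In particular, the particle system is not tight, even on time average.

\emph{The two biases.} Let $\phi$ be the indicator of a bounded interval with $E\phi(X_0)\ge0.9$. The model is well specified, so $EP_n(\phi)=E\phi(X_n)\ge0.9$. By \eqref{trap}, $E\hat\xi_n(\phi)\le0.1$ for large $j$ and all $n>T$.

Now add to the state an unobserved coordinate $X_n'$. These variables are independent, with law $N(\theta,1)$, and independent of everything else. Take $\theta=0$. Then $t_l=x_l'$ for all $l\ge0$. The resulting model is of the form in Example 1, with $U=C(1+y^2)$. Since $|Y_0|\le C|X_0|+|Z_0'|$, part (i) of the theorem holds.

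Let $\varphi_1=\phi(x)$ and $\varphi_2=\phi(x)\operatorname{sign}x'$. The first inequality in part (ii) has just been proved. The first coordinates of the particles, and the matrices $B_l$, do not involve the second coordinates. So $W_{n,i}-X'_{n,i}$ is independent of $(X'_{n,1},\dots,X'_{n,N})$. Averaging over these variables gives
\[
E\big(\hat\zeta_n(\varphi_2)\big|\boldsymbol Y\big)=\sqrt{2/\pi}\,(1-1/N)\,E\big(\hat\xi_n(\phi)\big|\boldsymbol Y\big),\qquad Q_n(\varphi_2)=\sqrt{2/\pi}\,P_n(\phi).
\]
Thus both conditional biases are bounded by one, and
\[
E\big(Q_n(\varphi_2)-\hat\zeta_n(\varphi_2)\big)\ge0.8\sqrt{2/\pi}>\tfrac12 .
\]
Discarding finitely many $j$ completes the proof. \qed

\end{document}
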